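\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\leqf}{\leq^{\operatorname{fin}}}
\newcommand{\po}{\operatorname{PO}}
\newcommand{\ot}{\mathbb{T}}

\title{From gap algebras to Kruskal derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Anton Freund states that Friedman's gap condition on finite labelled trees is the result of taking iterated Kruskal derivatives. We give a short and self-contained proof. The point is that each of the relevant Kruskal fixed points, initial or not, gives rise to an ordered algebra that obeys the gap condition, and that the labelled trees form the free algebra of this kind.
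\end{abstract}

\maketitle

\section{Introduction}

By a tree we mean a finite partial order that has a least element (the root) and in which the nodes below any given node form a chain. An embedding of trees is an injection that preserves infima, and hence preserves and reflects the order. A partial order is a well partial order if it contains no bad sequence, i.\,e., no infinite sequence $x_0,x_1,\dots$ with $x_i\not\leq x_j$ for all $i<j$. By Kruskal's theorem~\cite{kruskal60}, embeddability is a well partial order on the isomorphism classes of trees.

With respect to an embedding $f:S\to T$, the gap of a node $s\in S$ is the set
\begin{equation*}
\{t\in T\,|\,t\leq f(s)\text{ and }f(r)<t\text{ for all }r<s\}.
\end{equation*}
This is the path that descends from $f(s)$ and stops just before the image of the parent of~$s$. If $s$ is the root, it descends all the way. For trees with labels from $\{0,\dots,n-1\}$, the strong gap condition of H.~Friedman demands that $f$ preserves labels and that no label in the gap of $s$ is smaller than the label of~$s$. Friedman has shown that one obtains a well partial order for every~$n$, and that this fact is unprovable in $\mathbf{\Pi^1_1}\textbf{-}\mathbf{CA_0}$ (see~\cite{simpson85}, as well as~\cite{friedman-robertson-seymour} for the connection with graph minors).

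A.~Freund~\cite{freund-gap} has explained the gap condition in terms of an operation on normal PO-dilators, which are certain transformations of partial orders (precise definitions follow in Section~\ref{sect:derivatives}). Informally, the Kruskal derivative of~$W$ sends~$X$ to the least set $Z$ that is in bijection with $X\sqcup W(Z)$, ordered in the style of Kruskal's theorem. Writing $M$ for the formation of finite multisets, he considers the following recursion:
\begin{enumerate}
\item Let $D_0$ be the identity.
\item Let $D_{n+1}^-$ be a Kruskal derivative of $M\circ D_n$.
\item Put $D_{n+1}=D_n\circ D_{n+1}^-$.
\end{enumerate}
To describe the outcome, let $\ot_n(X)$ be the gap order on trees with labels from $\{0,\dots,n-1\}$, where leaves may alternatively have a label from the partial order~$X$ (see Definition~\ref{def:trees}). The trees with root label in $X\cup\{0\}$ form a suborder $\ot_n^-(X)$. Our aim is a simpler proof of the main result of~\cite{freund-gap}:

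\begin{theorem}[Freund]\label{thm:main}
The following holds for each $n\in\mathbb N$.
\begin{enumerate}[label=(\alph*)]
\item The transformations $\ot_n$ and $\ot_{n+1}^-$ are normal PO-dilators.
\item There is a natural isomorphism $\ot_n\circ\ot_{n+1}^-\cong\ot_{n+1}$, and $\ot_{n+1}^-$ is a Kruskal derivative of $M\circ\ot_n$.
\item The derivatives required in step~(2) exist. However they are chosen, there are natural isomorphisms $D_n\cong\ot_n$ and $D_{n+1}^-\cong\ot_{n+1}^-$. In particular, $D_n(\emptyset)$ is isomorphic to the trees with $n$ labels under the strong gap condition.
\item Both $\ot_n$ and $\ot_{n+1}^-$ preserve well partial orders.
\end{enumerate}
\end{theorem}

The original proof passes through a general theory of Kruskal fixed points. These are built as term systems, by a recursion that generates the terms and their order at the same time. Initiality is reduced to a criterion~\cite[Theorem~3.5]{freund-gap} that rests on a second simultaneous recursion: a map $f$ must be shown to reflect the order while it is being defined, since $W(f)$ has no meaning otherwise. A further series of inductions connects this theory with the trees.

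We need neither the term systems nor the criterion. The gap order satisfies a recursive equivalence, and an ordered algebra that satisfies the same equivalence will be called a gap algebra. An induction of a few lines shows that the trees embed canonically into any gap algebra (Proposition~\ref{prop:free}). This is our only induction on inequalities between trees. It is applied twice:
\begin{itemize}
\item If we \emph{forget} the operation with label~$0$, then $\ot_{n+1}(X)$ becomes a gap algebra with $n$ operations over $\ot_{n+1}^-(X)$. This yields the isomorphism in~(b).
\item If $Y$ is any Kruskal fixed point of $M\circ\ot_n$, then its structure map \emph{adds} an operation to $\ot_n(Y)$. Up to a minor point about the order on~$X$, the clauses for a Kruskal fixed point say precisely that the result is a gap algebra (Proposition~\ref{prop:fixed-points}). So $\ot_{n+1}^-(X)$ is a fixed point, and it is initial because the algebra $\ot_{n+1}(X)$ is free.
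\end{itemize}
The only result that we import is Higman's lemma, which is used for part~(d) alone. Freund also constructs derivatives of arbitrary normal PO-dilators. This separate result is neither used nor reproved here.

Let us finally record what we take from the literature. The notions in Section~\ref{sect:derivatives} come from~\cite{frw-kruskal,freund-gap}. They are close to earlier work of R.~Hasegawa~\cite{hasegawa94,hasegawa97}, who already linked nested fixed points to the gap condition. The recursive description of the gap order and the maps $\pi,\iota,\kappa$ in Theorem~\ref{thm:derivative} are those of~\cite{freund-gap}, and the underlying decomposition of trees goes back to~\cite[Section~4]{simpson85}. Gap algebras resemble the $\nu$-Kruskal fixed points of~\cite{freund-uniform}, and Proposition~\ref{prop:free}(b) is an elementary relative of Theorem~2.8 in that paper. Trading a simultaneous fixed point for nested ones is the idea of H.~Beki\'c's lemma~\cite{bekic}. The proof of~(d) is the usual argument of C.~Nash-Williams~\cite{nash-williams63}. A condensed account of~(d) can be found in~\cite[Section~2]{freund-course}, which does not treat initiality and refers to~\cite{freund-gap} for the properties of $\pi$ and~$\kappa$. What seems to be new is the passage from arbitrary Kruskal fixed points to gap algebras, and the resulting derivation of~(b) from freeness.

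\section{Dilators and their derivatives}\label{sect:derivatives}

This section collects the definitions that occur in Theorem~\ref{thm:main}. A map $f$ between partial orders is a quasi embedding if $f(x)\leq f(y)$ implies $x\leq y$, and an embedding if the two inequalities are equivalent. Note that quasi embeddings are injective. They are the morphisms of the category $\po$ of partial orders. For a finite set or multiset~$a$, we write $x\leqf a$ if $x\leq y$ holds for some $y\in a$.

\begin{definition}
A PO-dilator is a functor $W:\po\to\po$ together with a finite set $\supp(\sigma)\subseteq X$ for each $X$ and each $\sigma\in W(X)$, subject to two conditions:
\begin{enumerate}[label=(\roman*)]
\item We have $\supp(W(f)(\sigma))=f[\supp(\sigma)]$ for each quasi embedding~$f$.
\item If $f$ is an embedding, then $W(f)$ is an embedding whose range consists of the elements $\tau$ with $\supp(\tau)\subseteq\rng(f)$.
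\end{enumerate}
It is normal if $\sigma\leq\tau$ entails $x\leqf\supp(\tau)$ for all $x\in\supp(\sigma)$. It is a WPO-dilator if it preserves well partial orders.
\end{definition}

The identity is a normal WPO-dilator with $\supp(x)=\{x\}$. For a composition $V\circ W$, the support of $\sigma$ is the union of the $W$-supports of the elements in its $V$-support. Each of the properties above passes to $V\circ W$, as one sees by applying it once for $V$ and once for~$W$.

Let $M(X)$ be the set of finite multisets over~$X$, and let $M(f)$ apply a function~$f$ to each entry. We put $[x_0,\dots,x_{p-1}]\leq[y_0,\dots,y_{q-1}]$ if there is an injection $b$ with $x_i\leq y_{b(i)}$ for all $i<p$. This is antisymmetric: injections in both directions compose to a permutation, and entries that weakly increase around a cycle are constant on it. With the set of entries as support, $M$ is a normal PO-dilator. Higman's lemma~\cite{higman52} states that the finite sequences over a well partial order form a well partial order when $b$ is required to be increasing. A fortiori, $M$ is a WPO-dilator.

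\begin{definition}
Let $W$ be a normal PO-dilator. A Kruskal fixed point of~$W$ over a partial order $X$ is a partial order $Y$ with maps $\iota:X\to Y$ and $\kappa:W(Y)\to Y$ such that all $x,x'\in X$ and $\sigma,\tau\in W(Y)$ satisfy
\begin{align}
\iota(x)\leq\iota(x')\quad&\Rightarrow\quad x\leq x',\tag{K1}\label{K1}\\
\iota(x)\leq\kappa(\tau)\quad&\Leftrightarrow\quad\iota(x)\leqf\supp(\tau),\tag{K2}\label{K2}\\
\kappa(\sigma)\not\leq\iota(x),\quad&\tag{K3}\label{K3}\\
\kappa(\sigma)\leq\kappa(\tau)\quad&\Leftrightarrow\quad\sigma\leq\tau\text{ or }\kappa(\sigma)\leqf\supp(\tau).\tag{K4}\label{K4}
\end{align}
A morphism into another such fixed point $(Y',\iota',\kappa')$ is a quasi embedding $f:Y\to Y'$ with $f\circ\iota=\iota'$ and $f\circ\kappa=\kappa'\circ W(f)$. A fixed point is initial if it has exactly one morphism into each Kruskal fixed point of $W$ over~$X$.
\end{definition}

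By~\eqref{K3}, the ranges of $\iota$ and $\kappa$ are disjoint. They need not cover~$Y$, and $\iota$ need not preserve the order.

\begin{definition}\label{def:derivative}
A Kruskal derivative of $W$ is a normal PO-dilator $D$ with maps $\iota_X$ and $\kappa_X$ that make each $D(X)$ an initial Kruskal fixed point of $W$ over~$X$, such that any quasi embedding $g:X\to X'$ satisfies
\begin{equation*}
D(g)\circ\iota_X=\iota_{X'}\circ g\quad\text{and}\quad D(g)\circ\kappa_X=\kappa_{X'}\circ W(D(g)).
\end{equation*}
\end{definition}

As in~\cite[Section~4]{freund-gap}, we observe that $(D(X'),\iota_{X'}\circ g,\kappa_{X'})$ is a Kruskal fixed point over~$X$. The equations say that $D(g)$ is a morphism into it. This makes uniqueness a formality:

\begin{lemma}\label{lem:unique}
Any two Kruskal derivatives of a normal PO-dilator are naturally isomorphic. Naturally isomorphic normal PO-dilators have the same Kruskal derivatives, up to a change of the maps~$\kappa_X$.
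\end{lemma}
\begin{proof}
Given derivatives $(D,\iota,\kappa)$ and $(D',\iota',\kappa')$, initiality provides isomorphisms $\eta_X:D(X)\to D'(X)$ of fixed points. For $g:X\to X'$, both $\eta_{X'}\circ D(g)$ and $D'(g)\circ\eta_X$ are morphisms from the initial fixed point $D(X)$ into $(D'(X'),\iota'_{X'}\circ g,\kappa'_{X'})$. Hence they coincide, so that $\eta$ is natural.

The support of $\sigma\in W(X)$ is the least $a\subseteq X$ such that $\sigma$ lies in the range of $W(a\hookrightarrow X)$. Thus any natural isomorphism $\theta:V\Rightarrow W$ preserves supports. It follows that $(Y,\iota,\kappa)\mapsto(Y,\iota,\kappa\circ\theta_Y)$ is a bijection between the Kruskal fixed points of $W$ and of~$V$. By naturality of $\theta$, it leaves the morphisms unchanged.
\end{proof}

\section{The gap orders as free algebras}\label{sect:free}

In this section we define the gap orders and establish their universal property. Fix a finite set $I\subseteq\mathbb N$. For a partial order~$X$, the elements of the disjoint union $X\sqcup I$ will be called labels. We write $k\preceq l$ if $k\leq l$ holds in~$X$ or if we have $k=l\in I$. The rank of a label is given by $|x|=-1$ for $x\in X$ and $|i|=i$ for $i\in I$.

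\begin{definition}\label{def:trees}
Let $\ot_I(X)$ consist of the trees in which each node $s$ has a label $\ell(s)\in X\sqcup I$, where labels from $X$ occur at leaves only. Isomorphic labelled trees are identified. An embedding $f:S\to T$ is a gap embedding if each $s\in S$ satisfies
\begin{equation*}
\ell(s)\preceq\ell(f(s))\quad\text{and}\quad|\ell(s)|\leq|\ell(t)|\text{ for all $t$ in the gap of $s$}.
\end{equation*}
We write $S\leq T$ if there is a gap embedding. The set of labels from $X$ that occur in~$T$ is denoted by $\supp(T)$. For a quasi embedding $g:X\to X'$, the map $\ot_I(g)$ applies $g$ to these labels. The trees with root label in $X\cup\{0\}$ form $\ot_I^-(X)\subseteq\ot_I(X)$. For $I=\{0,\dots,n-1\}$ we write $\ot_n$ and~$\ot_n^-$.
\end{definition}

Note that the order on $\ot_n(\emptyset)$ is given by Friedman's condition, as stated in the introduction. We identify $x\in X$ with the tree that has a single node with label~$x$. Since the condition on gaps is void for labels of rank~$-1$, we have
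\begin{equation}\label{eq:leaf}\tag{$*$}
x\leq T\quad\Leftrightarrow\quad x\leqf\supp(T).
\end{equation}
In particular, $X$ is a suborder of $\ot_I(X)$, and $\ot_0$ is the identity. The following yields part~(a) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:dilator}
Both $\ot_I$ and $\ot_I^-$ are normal PO-dilators.
\end{lemma}
\begin{proof}
Reflexivity is clear. For transitivity, consider gap embeddings $f:R\to S$ and $f':S\to T$. Assume that $t$ lies in the gap of $r\in R$ under $f'\circ f$, and take the least $s\leq f(r)$ with $t\leq f'(s)$. By minimality, $t$ lies in the gap of $s$ under~$f'$. Also, $s$ lies in the gap of $r$ under~$f$, since $r'<r$ entails $f'(f(r'))<t\leq f'(s)$ and hence $f(r')<s$. We get $|\ell(r)|\leq|\ell(s)|\leq|\ell(t)|$, as needed. For antisymmetry, note that gap embeddings in both directions are bijective. They compose to a permutation, along the cycles of which labels weakly increase. So both preserve labels and are isomorphisms.

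The map $\ot_I(g)$ changes neither the shape of a tree nor the ranks of its labels. Hence a gap embedding between the images of $S$ and $T$ is also one between $S$ and~$T$. The converse holds when $g$ is an embedding. Functoriality and the conditions on supports are immediate, and normality follows from $\ell(s)\preceq\ell(f(s))$. As the rank of the root label is unchanged, all this restricts to~$\ot_I^-$.
\end{proof}

Write $k\star\sigma$ for the tree with root label $k$ whose immediate subtrees form the multiset~$\sigma$. Here and below, it is understood that $\sigma$ is the empty multiset $[\,]$ when we have $k\in X$. We now abstract from this situation.

\begin{definition}\label{def:algebra}
An $I$-algebra over $X$ is a set $A$ with constants $x\star[\,]\in A$ for $x\in X$ and operations $M(A)\ni\sigma\mapsto i\star\sigma\in A$ for $i\in I$. A homomorphism between such algebras is a function $e$ with $e(k\star\sigma)=k\star M(e)(\sigma)$ for all $k$ and~$\sigma$. A gap algebra is an $I$-algebra with a partial order such that we always have
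\begin{equation}\tag{G}\label{G}
k\star\sigma\leq l\star\tau\quad\Leftrightarrow\quad(k\preceq l\text{ and }\sigma\leq\tau)\text{ or }(|k|\leq|l|\text{ and }k\star\sigma\leqf\tau).
\end{equation}
\end{definition}

In a general algebra, an element may have several representations $k\star\sigma$ or none at all. A tree has exactly one. Hence $\ot_I(X)$ is free: for each $I$-algebra $A$ over~$X$, the equation in the definition determines a unique homomorphism $e:\ot_I(X)\to A$ by recursion. We call it the evaluation map.

\begin{proposition}\label{prop:free}
(a) The algebra $\ot_I(X)$ is a gap algebra.

(b) For any gap algebra $A$, the evaluation map $e:\ot_I(X)\to A$ is an embedding.
\end{proposition}
\begin{proof}
Consider trees $S=k\star\sigma$ and $T=l\star\tau$.

(a) Two nodes other than the root lie in different immediate subtrees precisely when their infimum is the root. So an embedding $S\to T$ that sends root to root amounts to embeddings of the entries of $\sigma$ into distinct entries of~$\tau$. These have the same gaps as the entire embedding, while the gap of the root of $S$ contains just the root of~$T$. Hence there is a gap embedding of this kind if, and only if, we have $k\preceq l$ and $\sigma\leq\tau$. Any other embedding $S\to T$ amounts to an embedding of $S$ into one entry of~$\tau$. The gaps are again the same, except that the root of $T$ joins the gap of the root of~$S$. Hence there is a gap embedding of this second kind if, and only if, we have $|k|\leq|l|$ and $S\leqf\tau$.

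(b) We show $S\leq T\Leftrightarrow e(S)\leq e(T)$ for all~$S$, by induction on the size of~$T$. The induction hypothesis for the entries of $\tau$ yields
\begin{equation*}
\sigma\leq\tau\,\Leftrightarrow\,M(e)(\sigma)\leq M(e)(\tau)\qquad\text{and}\qquad S\leqf\tau\,\Leftrightarrow\,e(S)\leqf M(e)(\tau).
\end{equation*}
In view of $e(S)=k\star M(e)(\sigma)$ and $e(T)=l\star M(e)(\tau)$, the claim follows when we apply \eqref{G} in both algebras.
\end{proof}

Part~(a) also shows that our orders agree with those of~\cite[Definition~5.2]{freund-gap}, where the clauses of \eqref{G} serve as a recursive definition.

\section{Kruskal fixed points as gap algebras}\label{sect:fixed-points}

We now prove part~(b) of Theorem~\ref{thm:main}. Throughout this section, we put
\begin{equation*}
I=\{1,\dots,n\},\qquad J=\{0,1,\dots,n\},\qquad W=M\circ\ot_I.
\end{equation*}
Then we have $\ot_J=\ot_{n+1}$, and we identify $\ot_I$ with $\ot_n$ by shifting labels. The labels in $X\cup\{0\}$ will be called low.

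Let $A$ be a partially ordered $J$-algebra over~$X$, and write $A^-$ for the suborder of all elements $k\star\sigma$ with low~$k$. The reduct of $A$ is the following $I$-algebra over~$A^-$: we keep the ordered set $A$ and the operations from~$I$, and we let each $a\in A^-$ serve as its own constant.

\begin{lemma}\label{lem:reduct}
The reduct of $A$ is a gap algebra if, and only if, $A$ satisfies all instances of \eqref{G} in which at least one of the labels $k,l$ lies in~$I$.
\end{lemma}
\begin{proof}
The instances with both labels in $I$ are the same for the two algebras. For two constants of the reduct, \eqref{G} is automatic, since $A^-$ is a suborder. If exactly one label lies in~$I$, then the other has smaller rank, and the two are incomparable under~$\preceq$. For either algebra, the instances of this kind thus assert that we have
\begin{equation*}
a\leq i\star\tau\,\Leftrightarrow\,a\leqf\tau\qquad\text{and}\qquad i\star\tau\not\leq a
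\end{equation*}
for all $a\in A^-$, $i\in I$ and $\tau\in M(A)$.
\end{proof}

In the opposite direction, a map on $W(Y)=M(\ot_I(Y))$ with values in $Y\subseteq\ot_I(Y)$ is simply one more operation on~$\ot_I(Y)$.

\begin{definition}
Consider partial orders $X,Y$ and functions $\iota:X\to Y$ and $\kappa:W(Y)\to Y$. We turn the partial order $\ot_I(Y)$ into a $J$-algebra $\widehat Y$ over~$X$, by keeping the operations from $I$ and setting $x\star[\,]=\iota(x)$ and $0\star\sigma=\kappa(\sigma)$.
\end{definition}

The next observation is the key to our proof.

\begin{proposition}\label{prop:fixed-points}
The algebra $\widehat Y$ is a gap algebra if, and only if, $(Y,\iota,\kappa)$ is a Kruskal fixed point of $W$ over $X$ in which $\iota$ is an embedding.
\end{proposition}
\begin{proof}
The reduct of $\widehat Y$ is the gap algebra $\ot_I(Y)$, with the constants restricted to a suborder of~$Y$. So by Lemma~\ref{lem:reduct}, only the instances of \eqref{G} with two low labels $k,l$ are in question. Here $k\star\sigma$ and $l\star\tau$ lie in~$Y$. Due to~\eqref{eq:leaf}, the inequality $k\star\sigma\leqf\tau$ is equivalent to $k\star\sigma\leqf\supp(\tau)$, for the support of $\tau\in W(Y)$. The condition $|k|\leq|l|$ can be dropped, because it can only fail for $l\in X$, in which case $\tau$ is empty. Hence these instances read
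\begin{equation*}
k\star\sigma\leq l\star\tau\quad\Leftrightarrow\quad(k\preceq l\text{ and }\sigma\leq\tau)\text{ or }k\star\sigma\leqf\supp(\tau).
\end{equation*}
For $k,l\in X$ this says that $\iota$ is an embedding. The other three cases are \eqref{K2}, \eqref{K3} and~\eqref{K4}.
\end{proof}

It remains to put the pieces together.

\begin{theorem}\label{thm:derivative}
There is a natural isomorphism $\pi:\ot_I\circ\ot_J^-\Rightarrow\ot_J$. With
\begin{equation*}
\iota_X(x)=x\qquad\text{and}\qquad\kappa_X(\sigma)=0\star M(\pi_X)(\sigma),
\end{equation*}
the normal PO-dilator $\ot_J^-$ is a Kruskal derivative of~$W$.
\end{theorem}
\begin{proof}
Fix $X$ and abbreviate $Z=\ot_J^-(X)$. By Proposition~\ref{prop:free}(a) and Lemma~\ref{lem:reduct}, the reduct of $\ot_J(X)$ is a gap algebra over~$Z$. So by Proposition~\ref{prop:free}(b), the evaluation map
\begin{equation*}
\pi_X:\ot_I(Z)\to\ot_J(X)
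\end{equation*}
is an embedding. It replaces each leaf with label $z\in Z$ by the tree~$z$. To find a preimage of a given tree, take the minimal nodes with low label, and replace the subtree at each of them by a leaf that has this subtree as its label. Thus $\pi_X$ is an isomorphism. Substituting trees for leaves commutes with a change of the labels from~$X$, and so does adding a root. Hence $\pi$ is natural, and the equations in Definition~\ref{def:derivative} hold.

The map $\pi_X$ is the identity on~$Z$. By the choice of $\iota_X$ and~$\kappa_X$, it is therefore an isomorphism $\widehat Z\cong\ot_J(X)$ of ordered $J$-algebras. So $\widehat Z$ is a gap algebra, and Proposition~\ref{prop:fixed-points} shows that $(Z,\iota_X,\kappa_X)$ is a Kruskal fixed point.

To prove initiality, let $(Y,\iota,\kappa)$ be any Kruskal fixed point of $W$ over~$X$. Since $\widehat Z\cong\ot_J(X)$ is free, there is exactly one homomorphism $e:\widehat Z\to\widehat Y$. We claim that it is a quasi embedding. Let $X'$ be the set $X$ with the partial order that makes the injection $\iota$ an embedding. By~\eqref{K1}, the identity $X\to X'$ is a quasi embedding. Also, $(Y,\iota,\kappa)$ is a Kruskal fixed point over~$X'$, so that $\widehat Y$ is a gap algebra over~$X'$ by Proposition~\ref{prop:fixed-points}. Now $e$ is the composition of the homomorphisms
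\begin{equation*}
\widehat Z\xrightarrow{\ \pi_X\ }\ot_J(X)\xrightarrow{\ \mathrm{id}\ }\ot_J(X')\xrightarrow{\ \text{evaluation}\ }\widehat Y.
\end{equation*}
The second map is a quasi embedding by Lemma~\ref{lem:dilator}, and the third is an embedding by Proposition~\ref{prop:free}(b). This proves the claim.

Within $\widehat Z$, each element of $Z$ has the form $k\star\sigma$ with low~$k$. Hence $e$ restricts to a quasi embedding $f:Z\to Y$. As $e$ commutes with the operations from~$I$, we have $e=\ot_I(f)$. Finally, for any quasi embedding $f':Z\to Y$, the equations
\begin{equation*}
f'\circ\iota_X=\iota\qquad\text{and}\qquad f'\circ\kappa_X=\kappa\circ W(f')
\end{equation*}
say that $\ot_I(f'):\widehat Z\to\widehat Y$ respects the constants and the operation with label~$0$. Since $\ot_I(f')$ respects the other operations in any case, they hold precisely when it is a homomorphism. This is equivalent to $\ot_I(f')=e$ and hence to $f'=f$. So $f$ is the unique morphism from $Z$ to~$Y$.
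\end{proof}

\section{Iterating the construction}

We deduce the remaining two parts of Theorem~\ref{thm:main}, beginning with~(c).

\begin{corollary}
Steps (1) to (3) from the introduction can be carried out, and they always yield $D_n\cong\ot_n$ and $D_{n+1}^-\cong\ot_{n+1}^-$.
\end{corollary}
\begin{proof}
Both $D_0$ and $\ot_0$ are the identity. Given $D_n\cong\ot_n$, we get $M\circ D_n\cong M\circ\ot_n$. By Theorem~\ref{thm:derivative} and Lemma~\ref{lem:unique}, the dilator $M\circ D_n$ has a Kruskal derivative, and any such derivative $D_{n+1}^-$ is isomorphic to~$\ot_{n+1}^-$. Hence we obtain $D_{n+1}\cong\ot_n\circ\ot_{n+1}^-\cong\ot_{n+1}$.
\end{proof}

Part~(d) follows by iterated applications of the uniform Kruskal theorem (see~\cite{frw-kruskal} and \cite[Proposition~2.7]{freund-gap}). To be self-contained, we include the standard proof of the version that we need.

\begin{proposition}\label{prop:uniform}
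Let $(Z,\iota,\kappa)$ be a Kruskal fixed point of a normal WPO-dilator~$W$ over a well partial order. Assume that $\iota$ is an embedding, that we have $Z=\rng(\iota)\cup\rng(\kappa)$, and that some $h:Z\to\mathbb N$ satisfies $h(z)<h(\kappa(\sigma))$ for all $\sigma\in W(Z)$ and $z\in\supp(\sigma)$. Then $Z$ is a well partial order.
\end{proposition}
\begin{proof}
Otherwise, build a bad sequence $z_0,z_1,\dots$ by choosing $z_i$ with minimal $h(z_i)$ such that $z_0,\dots,z_i$ extends to a bad sequence. If $z_i$ lies in $\rng(\kappa)$, write $z_i=\kappa(\sigma_i)$ and put $a_i=\supp(\sigma_i)$. If not, put $a_i=\emptyset$. By \eqref{K2} and \eqref{K4}, any $y\in a_i$ satisfies $y\leq z_i$.

Suppose that $Y=\bigcup_i a_i$ contains a bad sequence $y_0,y_1,\dots$. Take the least $i$ such that $a_i$ contains one of its terms, and discard an initial segment to achieve $y_0\in a_i$. For each $m$ we have $y_m\leq z_j$ for some $j\geq i$, which excludes $z_p\leq y_m$ for $p<i$. So $z_0,\dots,z_{i-1},y_0,y_1,\dots$ is bad. In view of $h(y_0)<h(z_i)$, this contradicts the choice of~$z_i$.

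Thus $Y$ and $W(Y)$ are well partial orders. As $\rng(\iota)$ is one as well, $\sigma_i$ is defined for infinitely many~$i$. All $\sigma_i$ lie in the range of the embedding $W(Y\hookrightarrow Z)$. Hence we find $i<j$ with $\sigma_i\leq\sigma_j$. Now \eqref{K4} yields $z_i\leq z_j$, a contradiction.
\end{proof}

For $X=\emptyset$, our last result recovers Friedman's theorem.

\begin{corollary}
If $X$ is a well partial order, then so are $\ot_n(X)$ and $\ot_{n+1}^-(X)$, for each $n\in\mathbb N$.
\end{corollary}
\begin{proof}
The identity $\ot_0$ is a WPO-dilator. Assume inductively that $\ot_n$ is one, so that the same holds for $W=M\circ\ot_n$. Proposition~\ref{prop:uniform} applies to the fixed point $\ot_{n+1}^-(X)$ from Theorem~\ref{thm:derivative}. Indeed, $\iota_X$ is an embedding, the ranges of $\iota_X$ and $\kappa_X$ cover the fixed point since $\pi_X$ is surjective, and $h$ can be the number of nodes, as the elements of $\supp(\sigma)$ are proper subtrees of~$\kappa_X(\sigma)$. Thus $\ot_{n+1}^-$ is a WPO-dilator, and so is $\ot_{n+1}\cong\ot_n\circ\ot_{n+1}^-$.
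\end{proof}

\end{document}
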